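\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SK}{S_{K_S\pi^0}}

\begin{document}
\title{Predicting \boldmath$S_{K_S\pi^0}$ Without Estimating The
  Colour-Suppressed Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Standard Model predictions of $\SK$ are limited by the
  colour-suppressed amplitude, which is either bounded by $1/m_b$ power
  counting or taken from other decays through $SU(3)$. We derive two sum
  rules from which it cancels, whatever its size and phase. The first
  trades it for a colour-singlet matrix element and gives, with present
  $B\to K\pi$ data,
  $\SK=0.82\pm0.03_\mathrm{exp}\pm0.02_\mathrm{th}$. The second relates
  the time-dependent asymmetries in $K_S\pi^0$, $K_S\eta$ and
  $K_S\eta'$. It holds for arbitrary charming and electroweak penguins,
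  and its corrections are of second order in $SU(3)$ breaking and in
  OZI-violating or GIM-suppressed terms. Once $B^0\to K_S\eta$ is
  measured, it will fix $\SK$ with a theoretical error that we estimate
  at $0.007$.
\end{abstract}

\maketitle

The rates and CP asymmetries of $B\to K\pi$ decays have reached the
precision shown in Table~\ref{tab:data}. Among these observables, the
mixing-induced asymmetry $\SK$ is a favoured probe of New Physics (NP),
because in the Standard Model (SM) it stays fairly close to
$\sin2\beta$. How close is still debated.

\begin{table}[b]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Mode & $f$ & $10^6\,$BR & $C_f=-A_\mathrm{CP}$ & $\Gamma_f/\Gamma_{0+}$\\
\hline
$K^0\pi^+$ & $0+$ & $23.9\pm0.6$ & $0.003\pm0.015$ & $1$\\
$K^0\pi^0$ & $00$ & $10.1\pm0.4$ & $0.00\pm0.08$ & $0.909$\\
$K^+\pi^0$ & $+0$ & $13.2\pm0.4$ & $-0.027\pm0.012$ & $1.105$\\
$K^+\pi^-$ & $+-$ & $20.0\pm0.4$ & $0.083\pm0.003$ & $0.900$\\
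\hline
\end{tabular}
\end{center}
\caption{World averages, as collected in ref.~\cite{brv}. $\Gamma_f$ is
  defined in eq.~(\ref{eq:obs}). The measured mixing-induced asymmetry
  is $\SK=0.64\pm0.13$~\cite{malami}.}
\label{tab:data}
\end{table}

The difficulty lies in the colour-suppressed amplitude $E_2$. Ciuchini
{\em et al.}~\cite{cfmps} limited the $1/m_b$ corrections to half the
leading factorized amplitude and found $\SK=0.74\pm0.04$, with an error
that reflects the range assumed for $E_2$. QCD factorization gives
$\SK-\sin2\beta=0.07^{+0.05}_{-0.04}$~\cite{beneke}. Alternatively, one
takes $E_2$ from $\Delta S=0$ decays~\cite{ggr,fjmv,malami,brv,fang},
and the error is then of first order in $SU(3)$ breaking. The parameters
recently extracted from $B\to\pi\pi$~\cite{malami} translate into about
$\pm0.04$ on $\SK$. The global fit of ref.~\cite{brv}, with factorizable
breaking included, leaves about $\pm0.1$. Finally, the $I=3/2$ isospin
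triangles point to $\SK$ near one~\cite{fjpz,gr}, and their tension with
experiment has been reported to persist~\cite{fjmv,malami}.

In this letter we eliminate $E_2$ algebraically, in two independent
ways. The first can be used with present data. The second needs a new
measurement, but pushes the theoretical error to higher order. In each
case we derive a relation with an explicit remainder and then estimate
that remainder. All numbers follow from the formulae below, and no
global fit is involved.

We adopt the isospin parametrization of refs.~\cite{cfmps,bs}. With
$\lambda_p=V_{ps}V_{pb}^*$,
\begin{align}
 \cA_{0+}&\equiv A(K^0\pi^+)=-\lambda_tP+\lambda_uA\,,\nonumber\\
 \cA_{00}&\equiv\sqrt2A(K^0\pi^0)
   =-\lambda_t(P-\Delta P_2)-\lambda_uE_2\,,\nonumber\\
 \cA_{+-}&\equiv-A(K^+\pi^-)
   =-\lambda_t(P+\Delta P_1)+\lambda_uE_1\,,\nonumber\\
 \cA_{+0}&\equiv-\sqrt2A(K^+\pi^0)=\cA_{+-}-X\,,
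 \label{eq:ampli}
\end{align}
where
\begin{equation}
 X=\cA_{00}-\cA_{0+}=\lambda_t\Delta P_2-\lambda_u(E_2+A)\,.
 \label{eq:X}
\end{equation}
We remove the phase of $-\lambda_t$. Each amplitude and its CP conjugate
then read $\cA_f=p_f+e^{i\gamma'}u_f$ and
$\bar\cA_f=p_f+e^{-i\gamma'}u_f$, with $\gamma'=\gamma-\beta_s$. We define
\begin{gather}
 \Gamma_f=\frac{|\cA_f|^2+|\bar\cA_f|^2}{2}\,,\qquad
 C_f=\frac{|\cA_f|^2-|\bar\cA_f|^2}{2\Gamma_f}\,,\nonumber\\
 \phi_f=\arg(\cA_f\bar\cA_f^*)\,,
 \label{eq:obs}
\end{gather}
so that, with $\phi_0=2\beta+2\beta_s$,
\begin{equation}
 \SK=\sqrt{1-C_{00}^2}\,\sin(\phi_0+\phi_{00})\,.
 \label{eq:S}
\end{equation}

Our first sum rule rests on the fact that $\Delta P_2$ and $E_2+A$ are
not independent. Only the isovector part of the Hamiltonian contributes
to $X$. Let $Q_1^q=(\bar bq)(\bar qs)$ and $Q_2^q=(\bar bs)(\bar qq)$,
with $V-A$ currents, and let $Q_i^V=(Q_i^u-Q_i^d)/2$. The isovector parts
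of $Q_{1,2}^u$ are $Q_{1,2}^V$. Those of the electroweak penguins $Q_9$
and $Q_{10}$ are $\frac32Q_2^V$ and $\frac32Q_1^V$, the latter after a
Fierz transformation~\cite{nr}. We leave the small operators $Q_{7,8}$
to the error budget. In terms of the Wilson coefficients $c_i$ and of
$k=\frac32|\lambda_t/\lambda_u|$,
\begin{gather}
 X=|\lambda_u|\,(w_1M_1+w_2M_2)\,,\label{eq:XM}\\
 w_1=c_1e^{i\gamma'}+kc_{10}\,,\qquad
 w_2=c_2e^{i\gamma'}+kc_9\,.\nonumber
\end{gather}
Here $M_i$ is the matrix element of $G_FQ_i^V/\sqrt2$ in the combination
(\ref{eq:X}). The conjugate $\bar X$ follows from $w_i\to w_i^*$.

The two matrix elements behave very differently. $M_1$ contains the
colour-suppressed emission of the $\pi^0$, whose non-factorizable part
is as large as the factorizable one. We leave it completely free.

For $M_2$ we list the Wick contractions. Those in which the light-quark
current of $Q_2^V$ closes on itself vanish by isospin. Those in which it
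supplies the $d$ quark of the $K^0$ contribute equally to $\cA_{00}$ and
$\cA_{0+}$, and cancel in $X$. Two contractions remain. In one, the
colour-singlet current creates the $\pi^0$. Its quark loop can
communicate with the rest of the diagram only through two or more
gluons, so it factorizes up to relative $O(1/N_c^2)$, for any $m_b$ and
$m_s$~\cite{ns,bs}. The other is a colour-suppressed annihilation, of
relative order $\Lambda/(N_cm_b)$. Hence
\begin{gather}
 M_2=A_{K\pi}\left(1+\epsilon_\mathrm{em}+\epsilon_\mathrm{ann}\right),
 \label{eq:M2}\\
 A_{K\pi}=\frac{G_F}{\sqrt2}(m_B^2-m_K^2)f_\pi F^{B\to K}(0)\,,\nonumber
\end{gather}
where both $\epsilon$'s are doubly suppressed.

Since $M_1$ multiplies a known weak phase, $\psi=\arg w_1$, it can be
projected out. For any amplitude define
\begin{equation}
 L_f=\frac{e^{i\psi}\bar\cA_f-e^{-i\psi}\cA_f}{2i}\,.
\end{equation}
Applied to $X$, this operation gives $-n$, where
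\begin{align}
 n&=|\lambda_u|\,\kappa\,M_2\,,\nonumber\\
 \kappa&=\mathrm{Im}(e^{-i\psi}w_2)
 =\frac{k\sin\gamma'\,(c_2c_{10}-c_1c_9)}{|w_1|}\,.
\end{align}
We thus obtain two triangles,
\begin{equation}
 L_{00}=L_{0+}-n\,,\qquad L_{+0}=L_{+-}+n\,,
 \label{eq:tri}
\end{equation}
whose sides follow from eq.~(\ref{eq:obs}):
\begin{equation}
 |L_f|^2=\frac{\Gamma_f}{2}
 \left[1-\sqrt{1-C_f^2}\,\cos(2\psi-\phi_f)\right].
 \label{eq:L}
\end{equation}
With $\delta=\arg(n/L_{0+})$, the first triangle is our first sum rule:
\begin{multline}
 \frac{\Gamma_{00}}{2}
 \left[1-\sqrt{1-C_{00}^2}\,\cos(2\psi-\phi_{00})\right]\\
 =|L_{0+}|^2+|n|^2-2|L_{0+}||n|\cos\delta\,.
 \label{eq:sr1}
\end{multline}
No expansion in amplitude ratios has been made, and $SU(3)$ has not been
used. The parameters $E_1$, $E_2$ and $\Delta P_1$ are absent.

The right-hand side is well known. For $|\lambda_uA|\ll|\lambda_tP|$ one
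has $\phi_{0+}\simeq0$ and $|L_{0+}|\simeq\sqrt{\Gamma_{0+}}\sin\psi$.
The phase $\delta$ of the factorized emission relative to the penguin
vanishes in naive factorization and enters only through its cosine.
Nearly the same phase generates the $K^+\pi^-$ asymmetry,
$C_{+-}\simeq2|u_{+-}/p_{+-}|\sin\gamma'\sin\delta$, which gives
$\sin\delta\simeq0.3$. We take $\delta=15^\circ$ and allow
$|\delta|\le30^\circ$.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$|\lambda_u|$ & $8.39\times10^{-4}$ & $|\lambda_t|$ & $4.075\times10^{-2}$\\
$\gamma'$ & $64.7^\circ$ & $\phi_0$ & $(47.8\pm0.6)^\circ$\\
$c_1$ & $1.081$ & $c_2$ & $-0.190$\\
$c_9$ & $-1.254/129$ & $c_{10}$ & $0.223/129$\\
$f_\pi$ & $130.2$~MeV & $F^{B\to K}(0)$ & $0.332\pm0.012$\\
$\tau_{B^+}$ & $1.638$~ps & $\tau_{B^+}/\tau_{B^0}$ & $1.076$\\
\hline
$F_8$ & $115\pm3$~MeV & $F_0$ & $100$~MeV\\
$\theta_8$ & $(-24\pm3)^\circ$ & $\theta_0$ & $(-7\pm2)^\circ$\\
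\hline
\end{tabular}
\end{center}
\caption{Inputs. CKM factors follow from ref.~\cite{brv}, the
  coefficients at $\mu=m_b$ are from ref.~\cite{bbns}, and the form
  factor is from ref.~\cite{hpqcd}. The $\eta$--$\eta'$ parameters are
  round values in line with lattice QCD~\cite{bali}.}
\label{tab:input}
\end{table}

The inputs of Table~\ref{tab:input} give $\psi=59.0^\circ$,
$\kappa=0.588$, $\sqrt{\Gamma_{0+}}=5.07\times10^{-8}$~GeV and
$|\lambda_u|A_{K\pi}=8.26\times10^{-9}$~GeV. In units of
$\sqrt{\Gamma_{0+}}$,
\begin{equation}
 |n|=0.096\,,\quad |L_{0+}|=0.857\,,\quad |L_{00}|=0.765\,.
\end{equation}
We use $C_{00}=0.12$, as implied by the sum rule of ref.~\cite{gronau}.
Using the measured value instead would change $\SK$ by less than $0.01$.
Equation~(\ref{eq:sr1}) gives $2\psi-\phi_{00}=\pm106.8^\circ$. The lower
sign corresponds to $\SK\simeq-1$ and is excluded by experiment. The
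upper sign yields
\begin{equation}
 \phi_{00}=(11.2\pm3.7)^\circ\,,
 \label{eq:phia}
\end{equation}
where the error comes from the two branching ratios.

The second triangle brings in the other two rates. It needs a rough
value of $\phi_{+-}$. The factorized colour-allowed tree,
$u_{+-}\simeq-0.15\sqrt{\Gamma_{0+}}$, gives $\phi_{+-}\simeq-16^\circ$.
Then $|L_{+-}|=0.873$ and, with the same $\delta$, $|L_{+0}|=0.966$ and
$\phi_{+0}=-15.5^\circ$. To convert this into $\phi_{00}$ we use the
CP-odd part of eq.~(\ref{eq:X}). In terms of
$s_f=\sqrt{\Gamma_f}\sin(\phi_f/2)$ it reads
\begin{equation}
 s_{00}-s_{0+}\simeq s_{+-}-s_{+0}\,.
\end{equation}
Here we have dropped products of the $C_f$ with one another and with the
relative strong phases of the four amplitudes. These phases are of order
$|X|/\sqrt{\Gamma_{0+}}\simeq0.1$, so the omitted terms affect
$\phi_{00}$ by less than $1^\circ$. We find
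\begin{equation}
 \phi_{00}=(1.2\pm4.8)^\circ\,.
 \label{eq:phib}
\end{equation}
Changing $\phi_{+-}$ by $30\%$ moves this value by only $0.1^\circ$. The
two determinations agree at $1.6\sigma$. Neglecting experimental
correlations, their average is $\phi_{00}=(7.4\pm3.0)^\circ$, and
\begin{equation}
 \SK=0.82\pm0.03_\mathrm{exp}\pm0.02_\mathrm{th}\,.
 \label{eq:result}
\end{equation}
The first error includes those of the inputs in Table~\ref{tab:input}.
The result lies $1.3\sigma$ above the measurement.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Source & Range & max & r.m.s.\\
\hline
$|\epsilon_\mathrm{em}|$ & $1/N_c^2$ & $0.024$ & $0.010$\\
$|\epsilon_\mathrm{ann}|$ & $0.12$ & $0.026$ & $0.011$\\
$|\delta|$ & $30^\circ$ & $0.023$ & $0.010$\\
$|A/P|$ & $1$ & $0.020$ & $0.008$\\
Isospin breaking, $Q_{7,8}$ & $0.01\sqrt{\Gamma_{0+}}$ & $0.020$ & $0.008$\\
Total, eq.~(\ref{eq:result}) & & $0.11$ & $0.02$\\
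\hline
$|g_d-g_s|$ & $0.006\sqrt{\Gamma_{00}}$ & $0.017$ & $0.007$\\
$|g_s|$ & $0.02\sqrt{\Gamma_{00}}$ & $0.006$ & $0.003$\\
Total, eq.~(\ref{eq:sr2}) & & $0.023$ & $0.007$\\
\hline
\end{tabular}
\end{center}
\caption{Theoretical shifts of $\SK$ for the two sum rules. Maxima are
  added linearly and r.m.s.\ values in quadrature.}
\label{tab:err}
\end{table}

The theoretical error is detailed in Table~\ref{tab:err}. Differentiating
the two triangles gives $\partial\phi_{00}/\partial|n|=3.4$ and $5.1$ in
the units above, and $\partial\SK/\partial|n|=2.3$ for the average. To
compare with ref.~\cite{cfmps} we use its priors, flat in modulus and
phase. The r.m.s.\ of a linear shift is then its maximum divided by
$\sqrt6$. Applied to the range allowed there for $E_2$, this rule
reproduces the quoted $\pm0.04$.

The range of $\epsilon_\mathrm{ann}$ is
$[\mathrm{BR}(B^0\to K^+K^-)/\mathrm{BR}(B^0\to\pi^+\pi^-)]^{1/2}$, since
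the same contraction drives $B^0\to K^+K^-$. Our range for $A$ is four
times narrower than in ref.~\cite{cfmps}, and is justified by $B\to KK$
data. These give $\rho_c=0.02\pm0.01$ with a small phase~\cite{malami},
where $A=0$ corresponds to $\rho_c=0.021$. This amounts to
$|A/P|\lesssim0.5$, and we allow twice as much. Thus $SU(3)$ serves only
to limit two small corrections.

The factorization of $M_2$ and the need for a precise $\phi_{0+}$ make it
hard to go much further with $K\pi$ data alone. Our second sum rule
avoids both. Consider $B^0\to K^0M$ with $M=\pi^0,\eta,\eta'$, normalized
like $\cA_{00}$. The quantity
\begin{equation}
 D_M=\left[2\Gamma_M
 \left(1-\sqrt{1-C_M^2}\,\cos\phi_M\right)\right]^{1/2}
 \label{eq:D}
\end{equation}
is measured by the time-dependent rate, through the analogue of
eq.~(\ref{eq:S}). It equals
\begin{equation}
 D_M=|\cA_M-\bar\cA_M|=2\sin\gamma'\,|u_M|\,,
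 \label{eq:Du}
\end{equation}
an identity of the kind exploited in ref.~\cite{charles}. Everything
proportional to $\lambda_t$, including charming and electroweak penguins,
has dropped out. What is left is the matrix element of
\begin{equation}
 O=\sum_{i=1,2}c_i\,(Q_i^u-Q_i^c)\,.
\end{equation}

Let $z_M^q$ be the decay constant of $M$ for the current
$\bar q\gamma_\mu\gamma_5q$, normalized so that
$(z_\pi^u,z_\pi^d,z_\pi^s)=(1,-1,0)$. For $M=\eta,\eta'$,
\begin{equation}
 z_M^{u,d}=\frac{F_M^8+\sqrt2F_M^0}{\sqrt3F_\pi}\,,\quad
 z_M^s=\frac{-2F_M^8+\sqrt2F_M^0}{\sqrt3F_\pi}\,,
\end{equation}
with $F_\pi=f_\pi/\sqrt2$. In the general two-angle scheme~\cite{kl},
$F^8_\eta=F_8\cos\theta_8$, $F^8_{\eta'}=F_8\sin\theta_8$,
$F^0_\eta=-F_0\sin\theta_0$ and $F^0_{\eta'}=F_0\cos\theta_0$. The
$3\times3$ matrix $z$ is invertible, so
\begin{equation}
 u_M=z_M^ug_u+z_M^dg_d+z_M^sg_s
 \label{eq:g}
\end{equation}
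defines three amplitudes $g_q$ without any assumption. Now set
\begin{gather}
 a=N\cos\theta_0\,,\qquad b=-N\sin\theta_0\,,\nonumber\\
 N=\frac{\sqrt3F_\pi}{F_8\cos(\theta_8-\theta_0)}\,.
\end{gather}
These coefficients are scale independent. Numerically, $a=1.44$ and
$b=0.18$. They satisfy $aF^0_\eta=bF^0_{\eta'}$ and
$aF^8_\eta-bF^8_{\eta'}=\sqrt3F_\pi$, so that
$az_\eta-bz_{\eta'}=(1,1,-2)$. Therefore
\begin{gather}
 \hat u\equiv au_\eta-bu_{\eta'}=g_u+g_d-2g_s\,,\nonumber\\
 u_\pi=\hat u+2(g_s-g_d)\,.
 \label{eq:exact}
\end{gather}
The colour-suppressed emission resides in $g_u$ and has cancelled between
$u_\pi$ and $\hat u$.

The remainder $g_s-g_d$ vanishes in two separate limits.

{\it i}) In the $SU(3)$ limit, for any $N_c$, it is the amplitude for a
$K^0$ and the octet state $s\bar s-d\bar d$. These two mesons belong to
the same $U$-spin triplet and are in an $S$ wave with $|U_3|=1$. Bose
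symmetry forces $U=2$. But $B^0$ and $O$ are both $U$-spin doublets and
cannot reach $U=2$.

{\it ii}) Suppose that GIM penguins, in which the $u$ or $c$ fields of
$O$ are contracted with each other, are dropped. Suppose also that the
OZI rule holds everywhere except in the $\eta$--$\eta'$ mass
matrix~\cite{fks}. Neither $B^0$ nor $K^0$ contains a valence $u$ quark,
so the $u\bar u$ pair must form the meson $M$. Both $u_M$ and $z_M^u$ are
then proportional to the $u\bar u$ component of $M$. Hence $g_d=g_s=0$,
for any $m_s$, $m_b$ and mixing angle.

A correction of first order respects one of the two limits and cannot
contribute. The remainder is therefore the product of $SU(3)$ breaking
and an OZI-violating or GIM-suppressed amplitude. This also meets the
objection~\cite{beneke} that each operator may have its own
$\eta$--$\eta'$ mixing angle: such effects are contained in the $g_q$ and
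are subject to the same argument.

The relative phase of $u_\eta$ and $u_{\eta'}$ is not observable, but it
too matters only at second order. From eqs.~(\ref{eq:g}) and
(\ref{eq:exact}),
\begin{equation}
 bu_{\eta'}=\rho\hat u+\sigma g_s\,,\quad
 au_\eta=(1+\rho)\hat u+\sigma g_s\,,
\end{equation}
with $\rho=bz^u_{\eta'}=0.104$ and
$\sigma=b(2z^u_{\eta'}+z^s_{\eta'})=0.467$. Choose the overall phase so
that $\hat u>0$. Use $|y|\ge\mathrm{Re}\,y$ for $y=au_\eta$. For
$y=bu_{\eta'}$, use $|y|\le(|y|^2+t^2)/(2t)$ with $t=\rho\hat u$. This
gives
\begin{align}
 a|u_\eta|&\ge(1+\rho)\hat u+\sigma\,\mathrm{Re}\,g_s\,,\nonumber\\
 b|u_{\eta'}|&\le\rho\hat u+\sigma\,\mathrm{Re}\,g_s
   +\frac{\sigma^2|g_s|^2}{2\rho\hat u}\,.
\end{align}
The triangle inequality gives $a|u_\eta|-b|u_{\eta'}|\le\hat u$.
Combining these with eqs.~(\ref{eq:Du}) and (\ref{eq:exact}), we obtain
the second sum rule,
\begin{equation}
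 D_{\pi}=a\,D_\eta-b\,D_{\eta'}+2\sin\gamma'\,R\,,
 \label{eq:sr2}
\end{equation}
with the exact bound
\begin{equation}
 |R|\le2|g_d-g_s|+\frac{\sigma^2}{2\rho}\,\frac{|g_s|^2}{|\hat u|}\,,
 \qquad\frac{\sigma^2}{2\rho}=1.05\,.
 \label{eq:R}
\end{equation}
Both terms are of second order. Dropping $R$ leaves a relation among
observables and decay constants, free of $\gamma$, form factors, Wilson
coefficients and strong phases. With $v=1-D_\pi^2/(2\Gamma_{00})$ it
predicts
\begin{equation}
 \SK=v\sin\phi_0\pm\cos\phi_0\sqrt{1-C_{00}^2-v^2}\,.
\end{equation}
The first sum rule favours the upper sign. It can likewise select the
branch of $\phi_\eta$.

To estimate the error we take the point (\ref{eq:result}), where
$D_\pi=0.176\sqrt{\Gamma_{00}}$, $|u_\pi|=0.097\sqrt{\Gamma_{00}}$ and
\begin{equation}
 \frac{\partial\SK}{\partial D_\pi}
 =\frac{D_\pi\cos(\phi_0+\phi_{00})}{\Gamma_{00}\sin\phi_{00}}
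 =\frac{0.78}{\sqrt{\Gamma_{00}}}\,.
\end{equation}
We allow $|g_s|\le0.02\sqrt{\Gamma_{00}}$. This covers a GIM penguin as
large as $P$ itself, or a $20\%$ violation of the OZI rule. We allow
$30\%$ of this value for $|g_d-g_s|$. The resulting error is $0.007$, as
shown in Table~\ref{tab:err}, about six times smaller than in
ref.~\cite{cfmps}. The same $30\%$ breaking applied to $|u_\pi|$ itself,
as in any determination from $\Delta S=0$ decays, would give $0.017$.

Our estimate shrinks with $g_s$, and the assumed range can be tested,
since $D_{\eta'}/D_\eta\simeq0.77\,[1+4\,\mathrm{Re}(g_s/\hat u)]$ for
small $g_s$. The present errors on $a$ and $b$ add about $0.006$, which
lattice QCD can reduce. Isospin breaking changes $u_\pi$ at the percent
level and is negligible here.

We know of no time-dependent measurement of $B^0\to K_S\eta$, so
eq.~(\ref{eq:sr2}) cannot yet be evaluated. The small branching ratio is
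less of an obstacle than it seems. $D_M$ is $\sqrt{\Gamma_M}$ times an
asymmetry whose statistical error scales as $1/\sqrt{\Gamma_M}$, so its
precision depends on efficiency and background rather than on the rate.
Even so, experimental errors will dominate for a long time.

The two sum rules probe different NP. The first responds to a new phase
in the electroweak or QCD penguins. The second holds in the $SU(3)$ limit
for any operator that treats $d$ and $s$ quarks alike, so it mainly tests
NP that distinguishes them. NP with equal, non-zero couplings to $d$ and
$s$ would instead show up in $D_{\eta'}/D_\eta$.

It is instructive to compare eq.~(\ref{eq:sr1}) with the construction of
refs.~\cite{fjpz,gr,fjmv,malami}. There $SU(3)$ fixes
$\cA_{00}-\cA_{+-}=T(e^{i\gamma'}-q)$, with $|T|\simeq0.19$ in our units
and $q\simeq0.69$. Neglecting strong phases, and writing
$\omega=\arg(e^{i\gamma'}-q)$,
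\begin{equation}
 \Gamma_{00}-\Gamma_{+-}\simeq
 0.34\cos\left(\omega-\frac{\phi_{00}+\phi_{+-}}{4}\right).
\end{equation}
The difference $\phi_{00}-\phi_{+-}$ is essentially fixed by $|T|$, so
$\partial\phi_{00}/\partial\Gamma_{00}\simeq6$. Equation~(\ref{eq:sr1})
gives instead $\tan(\psi-\phi_{00}/2)/\Gamma_{00}=1.5$, and is four times
less sensitive to a shift of the rate.

Moreover, $|L_{00}|\ge|L_{0+}|-|n|$ holds for every $\delta$. With the
central rates, $\SK\ge0.99$ implies $|L_{00}|\le0.64$, and hence
$|M_2|\ge2.3A_{K\pi}$ whatever the value of $E_2$. We conclude that $\SK$
near one is not a viable SM expectation. The tension found in those
papers concerns the ratio $\Gamma_{00}/\Gamma_{+-}$ and the $SU(3)$ value
of $q$. Our analysis does not use that ratio and does not resolve the
tension.

The closest precedent for the first sum rule is ref.~\cite{beneke}. It
noted that rate ratios constrain the real parts of the tree amplitudes at
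linear order, but found no useful result from the data then available.
What we add is the exact projection (\ref{eq:tri}), which removes the
colour-suppressed matrix element from tree and electroweak penguin at
once. As for the second, the $SU(3)$ relation between $K^0\pi^0$ and
$K^0\eta_8$ is known~\cite{glnq}, and cancellations of $SU(3)$ breaking
in $K\eta^{(\prime)}$ rate sum rules were studied in ref.~\cite{ggrr}.
To our knowledge, the double suppression of the remainder and the
relation (\ref{eq:sr2}) are new. They do not conflict with
ref.~\cite{glr}, which found that no $SU(3)$ relation among direct
asymmetries survives first-order breaking, apart from isospin relations.
Ours involves mixing-induced asymmetries and uses the OZI rule as well.

To summarize, $\SK$ can be predicted with no assumption on the size or
phase of the colour-suppressed amplitude. Present $K\pi$ data give
eq.~(\ref{eq:result}). Its theoretical error is half that of
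ref.~\cite{cfmps}, and its larger, experimental error will fall with
better branching ratios. A time-dependent analysis of $B^0\to K_S\eta$
would bring the theoretical error below $0.01$ and remove its linear
dependence on $SU(3)$ breaking. The relations (\ref{eq:tri}) and
(\ref{eq:sr2})--(\ref{eq:R}) are exact under the stated conditions,
whereas the ranges in Table~\ref{tab:err} remain estimates.

\end{document}
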